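\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\alg}{{\normalfont\textsc{Alg}}}
\newcommand{\opt}{{\normalfont\textsc{Opt}}}
\newcommand{\hs}{\hat{s}}
\newcommand{\hp}{\hat{p}}
\newcommand{\hq}{\hat{q}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Online Scheduling with Predicted Speeds:\\ Short Proofs without Dual Fitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit online scheduling on unrelated machines when the processing speeds are known only through predictions with distortion~$\mu$. For the total weighted completion time, Lindermayr, Megow and Rapp gave a clairvoyant, a non-preemptive and a non-clairvoyant algorithm with competitive ratios $8\mu$, $7.216\mu^2$ and $108\mu$. We give a short, self-contained proof of this theorem, with the ratios $4\mu$, $7\mu$ and $4\mu$. It needs no linear programming relaxation, dual solution or Lagrange multipliers. The optimal schedule enters only through the total time that it spends on each job on each machine. The upper bounds for speed-ordered machines follow from the same lemmas.
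\end{abstract}

\section{Introduction}

On a processor with several types of cores, the speed of a job depends on the core that runs it, and a scheduler usually has only an estimate of this speed. Lindermayr, Megow and Rapp~\cite{LMR23} showed that such estimates suffice for competitive scheduling, with a loss that depends only on their accuracy. Their proof consists of three separate dual fittings. In this work, we replace these by direct comparisons with an optimal schedule.

Formally, a set~$J$ of $n$ jobs has to be processed on a set~$I$ of $m$ machines. Job~$j$ appears online at its release date $r_j\ge 0$. It has a weight $w_j>0$, a processing requirement $p_j>0$, and a speed $s_{ij}>0$ on each machine~$i$. Let $C_j$ be its completion time and let $J(t)=\{j\mid r_j\le t<C_j\}$. A matrix of rates $z\in\mathbb{R}_{\ge0}^{I\times J}$ is \emph{feasible at time~$t$} if all its row and column sums are at most~$1$ and the columns of the jobs outside~$J(t)$ are zero. It gives job~$j$ the progress $q_j(z)=\sum_i s_{ij}z_{ij}$. A schedule selects feasible rates~$y_t$ at every time~$t$. We write $q_{jt}=q_j(y_t)$, and job $j$ completes once $\int q_{jt}\dt$ reaches~$p_j$.\footnote{The analysis in~\cite{LMR23} sums over time steps and lets each job receive exactly $p_j$ units of processing. We write integrals, which amounts to taking the steps arbitrarily short.}

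The objective is to minimize $\sum_j w_jC_j$. We denote an algorithm's value by~$\alg$ and the offline optimum by~$\opt$. The algorithm is \emph{$\rho$-competitive} if $\alg\le\rho\cdot\opt$ on every instance. It is \emph{clairvoyant} if it learns~$p_j$ at time~$r_j$, and \emph{non-preemptive} if it runs every job on one machine without interruption.

\paragraph{Speed predictions}
The algorithm does not see the speeds. At time~$r_j$ it receives predictions $\hs_{ij}>0$ instead. Their \emph{distortion}, which is also hidden from the algorithm, is $\mu=\mu_1\mu_2\ge1$, where
\[
\mu_1=\max_{i,j}\frac{\hs_{ij}}{s_{ij}}\qquad\text{and}\qquad \mu_2=\max_{i,j}\frac{s_{ij}}{\hs_{ij}}.
\]
For non-preemptive algorithms, and only for these, $\mu_1$ and $\mu_2$ are understood to be rounded up to~$1$ if they are smaller. The non-preemptive analysis in~\cite{LMR23} uses $\mu_1,\mu_2\ge1$ tacitly, and Observation~\ref{obs:convention} shows that no bound in terms of~$\mu$ holds without this convention.

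\paragraph{State-of-the-art}
The main theorem of~\cite[Theorem~1.2]{LMR23} provides an $8\mu$-competitive clairvoyant algorithm (Maximum Density), a $7.216\mu^2$-competitive clairvoyant non-preemptive algorithm (Greedy WSPT), and a $108\mu$-competitive non-clairvoyant algorithm (Proportional Fairness, PF). The same paper proves a lower bound of $\Omega(\min\{\mu,m\})$.

For exact speeds, the analysis of PF by Im, Kulkarni and Munagala~\cite{IKM18} has since been improved twice. J\"ager, Lindermayr and Megow~\cite{JLM26} obtained the ratio~$27$ for general packing polytopes and $4.62$ for unrelated machines. The closest work to ours is by J\"ager, Lindermayr and Zondervan~\cite{JLZ26}. They prove the ratio~$4$ for general polytopes by a new dual fitting. They also prove the ratio~$3$ for unrelated machines, by characterizing when the optimum is concave in the processing requirements.

\subsection{Our Results}

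Since $\mu\ge1$, the following theorem contains the main theorem of~\cite{LMR23}.

\begin{theorem}\label{thm:main}
On unrelated machines with speed predictions, the total weighted completion time objective admits deterministic online algorithms with the following guarantees:
\begin{compactenum}[(i)]
\item a clairvoyant algorithm with competitive ratio at most $4\mu$,
\item a clairvoyant non-preemptive algorithm with competitive ratio at most $7\mu$,
\item a non-clairvoyant algorithm with competitive ratio at most $4\mu$.
\end{compactenum}
In all three cases, the optimal schedule may preempt and migrate jobs.
\end{theorem}

\paragraph{Preemptive algorithms}
For~(i) and~(iii) we analyze Maximum Density and PF without changing them. Both proofs rest on one remark. If the optimum finishes a set of jobs by time~$t$, then there are constant rates that give each of these jobs the progress~$p_j/t$. We test the algorithm's choice at time~$t$ against such rates and integrate over~$t$. For PF, the only other ingredient is the inequality of arithmetic and geometric means (AM--GM).

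The constant in~(iii) is not new: for $\mu=1$ it is the constant of~\cite{JLZ26} for general polytopes, and their bound for unrelated machines is smaller. Our argument may well be a primal counterpart of their dual fitting. Our contribution to this part is a proof of a few lines that needs neither duality nor structural properties of the optimum.

\paragraph{A non-preemptive algorithm}
For~(ii) we simplify Greedy WSPT so that the assignment of jobs to machines ignores both the release dates and the progress of the schedule. Its cost is then a quadratic function, and completing a square bounds it. The algorithm remains combinatorial and efficient, and it still assigns every job on arrival. The dependence on~$\mu$ drops from quadratic to linear. The benchmark is also stronger, as the relaxation used for this part in~\cite{LMR23} excludes migration.

\paragraph{Speed-ordered machines}
The second model of~\cite{LMR23} offers no predictions, only a common order of the machines by speed. In Section~\ref{sec:ordered} we derive its three upper bounds from the lemmas for~(i) and~(iii).

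\subsection{Further Related Work}

Comparing an online schedule with the jobs that the optimum finishes by a deadline is the idea behind the doubling framework of Hall et al.~\cite{HSSW97}. With exact speeds, doubling gives non-preemptive algorithms with ratio~$4$, later improved to~$3$~\cite{BKL21}, but these solve NP-hard subproblems. The efficient deterministic version has ratio~$8$, which does not suffice for the theorem of~\cite{LMR23}. Greedy WSPT and the constant $7.216$ are due to Gupta et al.~\cite{GMUX20}; see~\cite{Jag23} for a related greedy algorithm.

We borrow several tools. The optimality condition that we use for PF is the classical definition of proportional fairness~\cite{KMT98}, and comparison with a slowed-down optimum appears in~\cite{IKM18}. Delaying a job according to its length goes back to~\cite{HV96}, and was combined with greedy assignment on identical machines in~\cite{MUV06}. The inner product in Lemma~\ref{lem:greedy} and the way we bound it come from the work of Cole et al.~\cite{CCGMO15} on scheduling games. Kashaev~\cite{Kas25} applies this inner product to online greedy assignment without release dates.

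\section{Algorithms with Speed Predictions}\label{sec:predictions}

Fix an instance and an optimal schedule with completion times~$C_j^*$. Let $T_{ij}$ be the total time for which this schedule runs job~$j$ on machine~$i$, that is, the integral of its rate. Job~$j$ runs only during $[r_j,C_j^*]$, and the rates of a job or a machine sum to at most~$1$. Hence, for all $j\in J$, $i\in I$ and $\tau\ge0$,
\begin{equation}\label{eq:opt}
\sum_{i'} s_{i'j}T_{i'j}=p_j,\qquad \sum_{i'} T_{i'j}\le C_j^*-r_j,\qquad \sum_{k:\,C_k^*\le\tau}T_{ik}\le\tau .
\end{equation}
We use nothing else about the optimum. Given an algorithm's schedule and $\alpha\ge1$, let
\[
L_\alpha(t)=\{j\mid \alpha C_j^*\le t<C_j\}
\]
be the set of jobs that are \emph{late} at time~$t$.

\begin{observation}\label{obs:late}
For every $t>0$ there are rates~$z$, feasible at time~$t$, such that $q_j(z)=\alpha p_j/t$ for all $j\in L_\alpha(t)$.
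\end{observation}

\begin{proof}
A late job lies in~$J(t)$ and satisfies $C_j^*\le t/\alpha$. Set $z_{ij}=\alpha T_{ij}/t$ for late jobs and $z_{ij}=0$ otherwise, and apply~\eqref{eq:opt} with $\tau=t/\alpha$.
\end{proof}

The preemptive algorithms work with the predicted progress $\hq_j(z)=\sum_i\hs_{ij}z_{ij}$. For all rates~$z$,
\begin{equation}\label{eq:distortion}
q_j(z)\le\mu_2\,\hq_j(z)\qquad\text{and}\qquad \hq_j(z)\le\mu_1\, q_j(z).
\end{equation}
Both algorithms update their rates only when a job arrives or completes. They complete all jobs, so $\alg$ is finite.

\subsection{A Clairvoyant Algorithm}

Part~(i) of Theorem~\ref{thm:main} also follows from part~(iii). We nevertheless begin with Maximum Density, since it shows the method in its plainest form.

\begin{algorithm}[ht]
\caption{Maximum Density~\cite{LMR23}}\label{alg:density}
\begin{algorithmic}
\STATE At time~$t$, run a matching between $I$ and $J(t)$ of maximum weight, where the pair $(i,j)$ has weight $w_j\hs_{ij}/p_j$.
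\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:density}
Algorithm~\ref{alg:density} is $4\mu$-competitive.
\end{theorem}

\begin{proof}
The feasible rates form a bipartite matching polytope, whose vertices are integral. So $y_t$ maximizes $\sum_j w_j\hq_j(z)/p_j$ over all feasible~$z$, and~\eqref{eq:distortion} gives
\[
\sum_j\frac{w_j}{p_j}\,q_j(z)\le\mu\sum_j\frac{w_j}{p_j}\,q_{jt}.
\]
Insert the rates of Observation~\ref{obs:late} with $\alpha=2\mu$ and multiply by~$t/\mu$ to obtain
\[
2\sum_{j\in L_{2\mu}(t)}w_j\le\sum_j w_j\,\frac{t\,q_{jt}}{p_j}.
\]
Now integrate over~$t$. Job~$j$ is late for a time of at least $C_j-2\mu C_j^*$, and $\int_0^{C_j} t\,q_{jt}\dt\le C_jp_j$. Therefore $2\,\alg-4\mu\,\opt\le\alg$.
\end{proof}

\subsection{A Clairvoyant Non-Preemptive Algorithm}

Number the jobs in order of arrival, and let $\hp_{ij}=p_j/\hs_{ij}$ be the predicted duration of~$j$ on~$i$. The true duration is at most $\mu_1\hp_{ij}$. If jobs $j$ and $k$ share machine~$i$ and run in the better of the two orders, the predicted weighted delay that one causes the other is
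\[
d_i(j,k)=\min\{w_j\hp_{ik},\,w_k\hp_{ij}\}.
\]
Algorithm~\ref{alg:greedy} charges this amount for every earlier job on the machine, whether finished or not.

\begin{algorithm}[ht]
\caption{Simplified Greedy WSPT}\label{alg:greedy}
\begin{algorithmic}
\STATE When job~$j$ arrives, assign it to a machine $g(j)=i$ that minimizes
\[
Q_{ij}=\tfrac32\,w_j\hp_{ij}+\sum_{k<j:\,g(k)=i}d_i(j,k).
\]
The job is \emph{eligible} on this machine from time $e_j=r_j+\frac12\hp_{g(j)j}$ on.
\STATE Whenever machine~$i$ is free and has eligible unstarted jobs, start one with the largest $w_j/\hp_{ij}$ and run it to completion.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:greedy}
Algorithm~\ref{alg:greedy} is $7\mu$-competitive.
\end{theorem}

We bound $\alg$ in terms of the three sums
\[
R=\sum_j w_jr_j,\qquad P=\sum_j w_j\hp_{g(j)j},\qquad D=\sum_{k<j:\,g(k)=g(j)}d_{g(j)}(j,k),
\]
and then compare these with~$\opt$.

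\begin{lemma}\label{lem:schedule}
$\alg\le\mu_1\bigl(3R+\frac52P+D\bigr)$.
\end{lemma}

\begin{proof}
Fix a job~$j$ and let $i=g(j)$. Machine~$i$ is busy throughout $[e_j,C_j)$. It may first have to finish a job~$k$ that started before~$e_j$, and then $\hp_{ik}\le2e_k\le2e_j$. After that it runs a set~$B_j$ of other jobs, and finally~$j$. Since $\mu_1\ge1$,
\[
C_j\le e_j+\mu_1\Bigl(2e_j+\hp_{ij}+\sum_{k\in B_j}\hp_{ik}\Bigr)\le\mu_1\Bigl(3r_j+\tfrac52\,\hp_{ij}+\sum_{k\in B_j}\hp_{ik}\Bigr).
\]
Every $k\in B_j$ was preferred to the eligible job~$j$, so $w_j\hp_{ik}=d_i(j,k)$. Multiply by~$w_j$ and sum over~$j$. Each pair of jobs is counted at most once, because $k\in B_j$ implies $j\notin B_k$.
\end{proof}

\begin{lemma}\label{lem:greedy}
$\frac52P+D\le\mu_2\,(7\,\opt-3R)$.
\end{lemma}

\begin{proof}
For $u,v\in\mathbb{R}^{I\times J}$ let $\ip uv=\sum_{i,j,k}u_{ij}v_{ik}\,d_i(j,k)$. This symmetric form is positive semidefinite, because $d_i(j,k)=\int f_{ij}f_{ik}$, where $f_{ij}$ equals~$w_j$ on $[0,\hp_{ij}/w_j]$ and zero elsewhere. Expanding $\ip{u/2-v}{u/2-v}\ge0$ gives $\ip uv\le\frac14\ip uu+\ip vv$.

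Let $u_{ij}\in\{0,1\}$ indicate whether $g(j)=i$, so that $\ip uu=P+2D$. Let $v_{ij}=s_{ij}T_{ij}/p_j$ be the fraction of job~$j$ that the optimum processes on machine~$i$. Then $\sum_iv_{ij}=1$ and $v_{ij}\hp_{ij}\le\mu_2T_{ij}$. By symmetry, $d_i(j,k)\le w_j\hp_{ik}$ and~\eqref{eq:opt},
\[
\ip vv\le2\sum_{i,j}v_{ij}w_j\sum_{k:\,C_k^*\le C_j^*}v_{ik}\hp_{ik}\le2\mu_2\,\opt
\qquad\text{and}\qquad
\sum_{i,j}w_jv_{ij}\hp_{ij}\le\mu_2(\opt-R).
\]
The greedy choice costs no more than any average over the machines. Hence
\begin{align*}
\tfrac32P+D=\sum_jQ_{g(j)j}\le\sum_{i,j}v_{ij}Q_{ij}
&\le\tfrac32\mu_2(\opt-R)+\ip uv\\
&\le\tfrac32\mu_2(\opt-R)+\tfrac14(P+2D)+2\mu_2\,\opt .
\end{align*}
Subtract $\frac14(P+2D)$ and multiply by~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
By the two lemmas and $\mu_2\ge1$,
\[
\alg\le\mu_1\bigl(3R+\mu_2(7\,\opt-3R)\bigr)\le7\mu\cdot\opt.\qedhere
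\]
\end{proof}

The next observation is not needed for Theorem~\ref{thm:main}. It justifies the convention on $\mu_1$ and~$\mu_2$.

\begin{observation}\label{obs:convention}
If $\mu_1<1$ is allowed, or if $\mu_2<1$ is allowed, then every deterministic non-preemptive algorithm has an unbounded competitive ratio on instances with $\mu=1$, even against non-preemptive schedules.
\end{observation}

\begin{proof}
Take one machine with predicted speed~$1$ and true speed~$s$, so that $\mu_1=1/s$ and $\mu_2=s$. Release a job with $p_1=w_1=1$ at time~$0$. If nothing else arrives, the algorithm starts it at a time~$\tau$ that does not depend on~$s$. If $\tau=0$, let $s=1$ and release a job with $p_2=\epsilon$ and $w_2=\epsilon^{-2}$ at time~$\epsilon$. The ratio is then $\Omega(1/\epsilon)$.

So let $\tau>0$. For large~$s$, the first job alone gives a ratio of at least~$\tau s$. For small~$s$, release a job with $p_2=s$ and $w_2=1/s$ at time $\tau+1$. Then $\alg\ge1/s^2$, while running the second job first costs $O(1/s)$.
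\end{proof}

\subsection{A Non-Clairvoyant Algorithm}

PF never looks at the processing requirements, and it gives positive progress to every job in~$J(t)$.

\begin{algorithm}[ht]
\caption{Proportional Fairness~\cite{IKM18,LMR23}}\label{alg:pf}
\begin{algorithmic}
\STATE At time~$t$, use feasible rates~$y_t$ that maximize $\sum_{j\in J(t)}w_j\log\hq_j(y_t)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:pf}
Algorithm~\ref{alg:pf} is $4\mu$-competitive.
\end{theorem}

We isolate the one property of PF that matters, in order to reuse it in Section~\ref{sec:ordered}.

\begin{lemma}\label{lem:fair}
Let $\rho\ge1$, and consider a schedule that completes all jobs. Suppose that at every time~$t$ all jobs in $J(t)$ have positive progress and all feasible rates~$z$ satisfy
\begin{equation}\label{eq:fair}
\sum_{j\in J(t)}w_j\,\frac{q_j(z)}{q_{jt}}\le\rho\sum_{j\in J(t)}w_j .
\end{equation}
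Then $\alg\le4\rho\cdot\opt$.
\end{lemma}

\begin{proof}
Insert the rates of Observation~\ref{obs:late} with $\alpha=\rho$ into~\eqref{eq:fair}, divide by~$\rho$, and integrate over~$t$. With $a_j=\rho C_j^*$, this gives
\[
\sum_{j:\,a_j<C_j}w_j\int_{a_j}^{C_j}\frac{p_j}{t\,q_{jt}}\dt\le\sum_jw_j(C_j-r_j)\le\alg .
\]
For a job with $a_j<C_j$, we apply AM--GM, then $\int q_{jt}\dt\le p_j$, and then AM--GM again:
\[
\int_{a_j}^{C_j}\frac{p_j}{t\,q_{jt}}\dt
\ge\int_{a_j}^{C_j}\Biggl(2\sqrt{\frac{C_j}{t}}-\frac{C_j\,q_{jt}}{p_j}\Biggr)\dt
\ge3C_j-4\sqrt{a_jC_j}
\ge2C_j-4a_j .
\]
For all other jobs, $2C_j-4a_j$ is negative. Therefore $2\,\alg-4\rho\,\opt\le\alg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pf}]
Let $z$ be feasible at time~$t$. The rates $(1-\epsilon)y_t+\epsilon z$ are feasible for $0\le\epsilon\le1$, so the derivative of PF's objective at $\epsilon=0$ is not positive:
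\[
\sum_{j\in J(t)}w_j\Bigl(\frac{\hq_j(z)}{\hq_j(y_t)}-1\Bigr)\le0 .
\]
By~\eqref{eq:distortion}, $q_j(z)/q_{jt}\le\mu\,\hq_j(z)/\hq_j(y_t)$. Thus~\eqref{eq:fair} holds with $\rho=\mu$, and Lemma~\ref{lem:fair} applies.
\end{proof}

Theorems~\ref{thm:density}, \ref{thm:greedy} and~\ref{thm:pf} together prove Theorem~\ref{thm:main}.

\section{Algorithms for Speed-Ordered Machines}\label{sec:ordered}

Now the algorithm knows only that $s_{1j}\ge\dots\ge s_{mj}$ for every job~$j$. The machines are \emph{related} if $s_{ij}=s_i$ for all $i$ and~$j$. Write $n_t=|J(t)|$ and $m_t=\min\{m,n_t\}$. We analyze the two algorithms proposed for this model in~\cite{LMR23}.

\subsection{A Clairvoyant Algorithm}

Speed-ordered Maximum Density runs the job of~$J(t)$ with the $i$-th largest ratio $w_j/p_j$ on machine~$i$, for each $i\le m_t$. The bound in~\cite{LMR23} is~$8$.

\begin{theorem}
Speed-ordered Maximum Density is $4$-competitive on related machines.
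\end{theorem}

\begin{proof}
By the rearrangement inequality, its matching has maximum weight for the weights $w_js_i/p_j$. So it is Algorithm~\ref{alg:density} with exact predictions, and Theorem~\ref{thm:density} applies with $\mu=1$.
\end{proof}

\subsection{A Non-Clairvoyant Algorithm}

Speed-ordered Round Robin gives each job of~$J(t)$ the rate $1/n_t$ on each of the first $m_t$ machines. For unit weights, the bounds in~\cite{LMR23} are $216$ on related and $O(\log\min\{n,m\})$ on unrelated machines. Let $H_k=1+\frac12+\dots+\frac1k$.

\begin{theorem}
For unit weights, speed-ordered Round Robin is $4$-competitive on related machines and $4H_{\min\{n,m\}}$-competitive on unrelated machines.
\end{theorem}

\begin{proof}
Fix a time~$t$ with $n_t\ge1$. Let $c_i=s_i/\sum_{\ell\le m_t}s_\ell$ on related machines and $c_i=1/\min\{i,m_t\}$ on unrelated machines. In both cases $c_i$ is non-increasing in~$i$, and $s_{ij}\le c_i\sum_{\ell\le m_t}s_{\ell j}=c_in_tq_{jt}$ for $j\in J(t)$. The row sums of feasible rates~$z$ are at most~$1$ each and at most~$m_t$ in total. Hence
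\[
\sum_{j\in J(t)}\frac{q_j(z)}{q_{jt}}\le n_t\sum_ic_i\sum_jz_{ij}\le n_t\sum_{i\le m_t}c_i .
\]
The last sum equals $1$ on related machines and $H_{m_t}\le H_{\min\{n,m\}}$ on unrelated machines. Apply Lemma~\ref{lem:fair}.
\end{proof}

\section{Conclusion and Future Directions}

All upper bounds of~\cite{LMR23} follow from the three relations in~\eqref{eq:opt} and elementary inequalities. It would be interesting to know whether an equally direct argument reaches the ratio~$3$ of~\cite{JLZ26} for PF on unrelated machines, and how far below~$7$ an efficient non-preemptive algorithm can go against a migratory optimum.

\end{document}
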